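# A short proof of the comparison theorem for derived representation schemes and Nakajima quiver varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Alesio identified the derived representation scheme of a framed quiver with the Koszul complex of the moment map. For a flat moment map, he showed that its isotypical components are the push-forwards of the structure sheaf and of sufficiently positive tautological bundles on the Nakajima variety. We prove these results directly. Both comparison statements follow from one weight count, in which flatness enters through one dimension inequality. The proof works for every stability parameter and makes "sufficiently positive" explicit.

## 1. The theorem

### Notation

We work over $\mathbb C$. Let $Q$ be a finite quiver, let $v,w\in\mathbb N^{Q_0}$, and put $V_a=\mathbb C^{v_a}$. Set
$$N=\bigoplus_{\gamma:a\to b}\operatorname{Hom}(V_a,V_b)\oplus\bigoplus_a\operatorname{Hom}(\mathbb C^{w_a},V_a),\qquad M=N\oplus N^*,\qquad G=\prod_a \mathrm{GL}(V_a).$$
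The moment map $\mu:M\to\mathfrak g^*$ is given by $\langle\mu(r,\phi),\eta\rangle=\phi(\eta r)$. Let $Z=\mu^{-1}(0)$, as a scheme, and let $K=\mathbb C[M]\otimes\Lambda^\bullet\mathfrak g$ be the Koszul complex of $\mu$.

**The algebra.** The space $M$ parametrizes representations of the framed doubled quiver. That quiver has vertices $a,\bar a$, arrows $x_\gamma$ and $i_a:\bar a\to a$, and reversed arrows $y_\gamma$ and $j_a$. Under the trace pairing, the components of $\mu$ are the values of
$$\mu_a=\sum_{t(\gamma)=a}x_\gamma y_\gamma-\sum_{s(\gamma)=a}y_\gamma x_\gamma+i_aj_a\qquad(a\in Q_0).$$
Let $A$ be the path algebra modulo the $\mu_a$, and let $R$ be the span of the vertex idempotents.

For a dg algebra $F$ under $R$, let $F_{v,w}$ be the commutative dg algebra corepresenting
$$C\mapsto \operatorname{Hom}_{\mathtt{DGA}_R}\big(F,\operatorname{End}(\mathbb C^v\oplus\mathbb C^w)\otimes C\big).$$
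By definition [BKR, D], $\operatorname{DRep}_{v,w}(A)=\operatorname{Spec}F_{v,w}$ and $H_k(A,v,w)=H_k(F_{v,w})$, where $F\to A$ is a cofibrant replacement.

**The varieties.** For $\theta\in\mathbb Z^{Q_0}$, let $q:Z^{ss}\to\mathfrak M^\theta$ be the GIT quotient for the character $\det^\theta=\prod_a\det_a^{\theta_a}$. Let $p:\mathfrak M^\theta\to\mathfrak M^0=\operatorname{Spec}\mathbb C[Z]^G$ be the natural projective map.

A finite-dimensional $G$-module $U$ gives a coherent sheaf $\mathcal U=(q_*\mathcal O\otimes U)^G$. For generic $\theta$ this is the tautological bundle. We write $\mathcal V_\lambda$ for the sheaf of the irreducible module $V_\lambda$ with highest weight $\lambda=(\lambda_{a,k})$. We also put $|\lambda|=\sum|\lambda_{a,k}|$, $V_{\lambda^*}=V_\lambda^*$ and $V_{\lambda+n\theta}=V_\lambda\otimes\det^{n\theta}$.

Let $T$ be the product of the diagonal torus of $\prod_a\mathrm{GL}(w_a)$ with the torus that scales $x,y,i,j$ by $\hbar_1,\hbar_2,\hbar_1\hbar_2,1$. Define
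$$\chi_T^\lambda(A,v,w)=\sum_k(-1)^k\big[(V_\lambda^*\otimes H_k(A,v,w))^G\big]\in K_T(\mathfrak M^0),$$
and write $\chi_T^G$ for the case $\lambda=0$.

### Statement

**Theorem.**

**(a)** Let $F$ be obtained from the path algebra of the framed doubled quiver by adjoining a loop $\tau_a$ of degree $1$ at each $a\in Q_0$, with $\partial\tau_a=\mu_a$. Then $F\to A$ is a cofibrant replacement and $F_{v,w}=K$. Thus $\operatorname{DRep}_{v,w}(A)=\operatorname{Spec}K$.

**(b)** The following are equivalent: $H_k(A,v,w)=0$ for all $k>0$; $Z$ is a complete intersection of codimension $\dim\mathfrak g$; $\mu$ is flat.

**(c)** If $\mu$ is flat, then for every $\theta$,
$$p_*[\mathcal O_{\mathfrak M^\theta}]=[\mathcal O_{\mathfrak M^0}]=\chi_T^G(A,v,w)\quad\text{in }K_T(\mathfrak M^0).$$

**(d)** If $\mu$ is flat, then for every $\theta$, every highest weight $\nu$, and $\lambda=\nu+n\theta$ with $n\ge|\nu|$,
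$$p_*[\mathcal V_\lambda]=[H^0(\mathfrak M^\theta,\mathcal V_\lambda)]=\chi_T^{\lambda^*}(A,v,w)\quad\text{in }K_T(\mathfrak M^0).$$

### Previous proofs

These are Theorems 3.5.2, 4.1.4, 4.3.1 and 4.4.1 of D'Alesio [D]. There, (c) and (d) assume that $\mathfrak M^\theta$ is smooth, and (d) is stated for an unspecified $n\gg0$.

The main difficulty is (c). In [D] it is deduced from Grauert–Riemenschneider vanishing and from the isomorphism $\mathbb C[\mathfrak M^0]\cong\mathbb C[\mathfrak M^\theta]$ of Bezrukavnikov and Losev [BL, §2.1]. That route needs $\mathfrak M^\theta$ to be a symplectic resolution of its affinization, which is proved by deforming the moment map equation.

Zhou [Z, Corollary 2.16] later obtained the isomorphism for all $\theta$, from his theorem that these quiver schemes are reduced. His proof uses étale slices, Crawley-Boevey's normality theorem, and the Bellamy–Schedler theorem on symplectic singularities.

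Part (d) has a separate proof in [D], using Serre vanishing and a restriction lemma from [AFO].

### What is new

We prove (c) and (d) by a single argument; (c) is the case $\nu=0$, $n=0$. The argument uses none of the results just listed. It does not use smoothness, connectedness or reducedness of any quiver variety, and it gives the explicit bound in (d). The proof of (a) is also shortened: a change of generators replaces the filtration argument of [D].

The outside inputs are textbook facts about quotients, Koszul complexes and local cohomology, together with King's description of semistability.

Three ideas are borrowed, and we prove what we need of each.

- Killing invariant local cohomology by counting weights is the method of Teleman [T, §2], who credits Ramadas. Halpern-Leistner [HL] extended it to complexes. Their theorems rest on the Kempf–Ness stratification, which we do not need.
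- We stratify instead by the dimension vector of a single subrepresentation. This is a stratification by a torsion pair, as considered by Reineke [R, §5].
- The inequality of Lemma 2 is a case of the "good or ugly" condition of gauge theory. Its link with flatness was noted by Nakajima [N, §2(iv)]; see also [W].

The simplification comes from combining them. With one subrepresentation in place of a filtration, the only weights on $M$ and $\mathfrak g$ are $0$ and $\pm1$. Sums of weights are then dimensions, and flatness bounds those dimensions directly.

## 2. The key proposition

Following Crawley-Boevey [CB], split each $\mathbb C^{w_a}$ into coordinate lines. A point $z\in M$ then becomes a representation of a quiver with vertex set $Q_0\sqcup\{\infty\}$ on the graded space
$$E=\bigoplus_aV_a\oplus\mathbb C,\qquad \dim E=(v,1).$$
Put $\theta_\infty=-\theta\cdot v$. King's criterion [K, Proposition 3.1] says that $z$ is semistable if and only if $\theta\cdot\dim B\ge0$ for every subrepresentation $B$ of $z$.

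Call a dimension vector $d$ *destabilizing* if $0\le d\le(v,1)$ componentwise and $\theta\cdot d<0$. For such a $d$, choose a graded splitting $E=E'\oplus E''$ with $\dim E'=d$, and set
$$\beta_d(t)=t^{-d_\infty}\,(t\cdot\mathrm{id}_{E'}\oplus\mathrm{id}_{E''}).$$
This acts trivially on the line at $\infty$, so it is a one-parameter subgroup of $G$. Its weight on $\det^\theta$ is
$$\sum_{a\in Q_0}\theta_a(d_a-d_\infty v_a)=\theta\cdot d\le-1.\tag{1}$$

**Proposition 1.** *Suppose $\mu$ is flat. Let $U$ be a finite-dimensional $G$-module on which every $\beta_d$ has only weights $\le0$. Then restriction is an isomorphism*
$$(\mathbb C[Z]\otimes U)^G\xrightarrow{\ \sim\ }H^0(\mathfrak M^\theta,\mathcal U),$$
*and $H^k(\mathfrak M^\theta,\mathcal U)=0$ for $k>0$.*

The proof uses three lemmas. In them we fix a destabilizing $d$, write $\beta=\beta_d$, and use "weight" to mean $\beta$-weight.

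On $M$, $N$ and $\mathfrak g$, the blocks $E''\to E'$ have weight $1$, the diagonal blocks have weight $0$, and the blocks $E'\to E''$ have weight $-1$. We mark these weight spaces by the subscripts $+,0,-$. Put
$$m=\dim M_\pm=\dim N-\dim N_0,\qquad u=\dim\mathfrak g_\pm .$$
Let $P\subset G$ be the stabilizer of $E'$, and let $L\subset P$ be the stabilizer of both $E'$ and $E''$. Then $G/P$ is a product of Grassmannians of dimension $u$, and $P/L\cong\mathfrak g_+$. The group $L$ is reductive and contains $\beta$.

### 2.1. The inequality

**Lemma 2.** *If $\mu$ is flat, then $m>2u$.*

*Proof.* Let $\Sigma=\{(r,\eta)\in N\times\mathfrak g:\eta r=0\}$. Over a point $r\in N$, the fibres of $\Sigma$ and $Z$ have dimensions $\dim\mathfrak g-\dim\mathfrak gr$ and $\dim N-\dim\mathfrak gr$. Stratifying $N$ by $\dim\mathfrak gr$, and then using flatness, we get
$$\dim\Sigma=\dim Z+\dim\mathfrak g-\dim N=\dim N .$$

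Let $\xi\in\mathfrak g$ be the generator of $\beta$. For $t\ne0$, the conjugacy class of $t\xi$ has dimension $\dim G/L=2u$. These classes are distinct, because by (1) the differential of $\det^\theta$ takes the value $t\,\theta\cdot d$ on the class of $t\xi$. So their union has dimension $2u+1$. Over each point of this union, the fibre of $\Sigma\to\mathfrak g$ has dimension $\dim N_0=\dim N-m$. Hence
$$2u+1+\dim N-m\le\dim N.\qquad\square$$

### 2.2. The strata

Number the vertices, and order integer vectors $b$ lexicographically by $(\theta\cdot b,b_1,b_2,\dots,b_\infty)$. This is a total order $\preceq$ compatible with addition. A vector with $0\le b\le(v,1)$ satisfies $b\prec0$ exactly when it is destabilizing.

For $z\in M$, let $d(z)$ be the least dimension vector of a subrepresentation of $z$. By King's criterion, $d(z)=0$ if $z$ is semistable, and $d(z)$ is destabilizing otherwise. Put
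$$X=X_d=\{z:d(z)\succeq d\},\qquad S=S_d=\{z:d(z)=d\}.$$
Having a subrepresentation of a given dimension is a closed condition, because Grassmannians are proper. So $X$ is open in $M$, and $S$ is closed in $X$. Let
$$Y=X\cap(M_0\oplus M_+)$$
be the set of points of $X$ for which $E'$ is a subrepresentation, and let $Y_0=X\cap M_0$.

**Lemma 3.** *We have $Y=Y_0\times M_+$, and the action map $G\times_PY\to X$ is a closed immersion with image $S$.*

*Proof.* A point $z\in M_0\oplus M_+$ lies in $X$ if and only if
$$\text{all subrepresentations of }E'\text{ have }\dim\succeq d,\text{ and all those of }E/E'\text{ have }\dim\succeq0.\tag{2}$$
For necessity, take preimages in $E$ of the subrepresentations of $E/E'$. For sufficiency, use $\dim B=\dim(B\cap E')+\dim((B+E')/E')$. Condition (2) involves only the diagonal blocks of $z$, so $Y=Y_0\times M_+$.

The smooth variety $G\times_PY$ consists of the pairs $(B,z)\in G/P\times X$ in which $B$ is a subrepresentation of $z$. It is therefore proper over $X$, with image $S$.

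Let $z\in Y$, let $B$ be a subrepresentation of dimension $d$, and let $f:B\to E/E'$ be a homomorphism of representations. Then $\dim\ker f\succeq d$ and $\dim\operatorname{im}f\succeq0$. These two vectors sum to $d$, so $f=0$.

Taking $f$ to be the projection gives $B=E'$. By equivariance, the action map is injective.

The differential of the action map at $[1,z]$ is
$$\mathfrak g_-\oplus(M_0\oplus M_+)\to M,\qquad(\eta,z')\mapsto\eta z+z'.$$
Its kernel is identified with the space of $\eta\in\mathfrak g_-$ such that $(\eta z)_-=0$. These $\eta$ are the homomorphisms of representations $E'\to E/E'$, so the kernel is zero. A proper injective map with injective differentials is a closed immersion. $\square$

Consequently $S$ is smooth of codimension
$$c=m-u.$$
Let $\mathcal N$ be its normal bundle. Since $T_zS\supset M_0\oplus M_+$ for $z\in Y$, the bundle $\mathcal N|_Y$ is a $\beta$-equivariant quotient of $\mathcal O_Y\otimes M_-$.

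### 2.3. The weight count

We recall the local cohomology of a smooth closed subvariety $S$ of codimension $c$ in a smooth variety $X$. The sheaves $\mathcal H^k_S(\mathcal O_X)$ vanish for $k\ne c$. The sheaf $\mathcal H^c_S(\mathcal O_X)$ has a canonical exhaustive increasing filtration, by pole order, with quotients
$$\operatorname{Sym}^l\mathcal N\otimes\Lambda^c\mathcal N\qquad(l\ge0).\tag{3}$$
Indeed, if $I$ is the ideal of $S$, then $\mathcal H^k_S(\mathcal O_X)=\varinjlim\mathcal Ext^k(\mathcal O_X/I^l,\mathcal O_X)$. The local Koszul resolution of $\mathcal O_S$ shows that $\mathcal Ext^k(I^l/I^{l+1},\mathcal O_X)$ is the bundle (3) for $k=c$, and zero otherwise.

**Lemma 4.** *If all weights of a finite-dimensional $G$-module $W$ are less than $c$, then $H^*_S(X,\mathcal O_X\otimes W)^G=0$.*

*Proof.* Call a $G$-equivariant quasi-coherent sheaf $\mathcal F$ on $S$ *negative* if $\mathcal F|_Y$ is a $\beta$-equivariant quotient of $\mathcal O_Y\otimes W'$, where $W'$ is a possibly infinite sum of negative weight spaces.

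The bundle $\operatorname{Sym}^l\mathcal N\otimes\Lambda^c\mathcal N\otimes W$ is negative: take $W'=\operatorname{Sym}^lM_-\otimes\Lambda^cM_-\otimes W$. Cohomology commutes with increasing unions, and taking $G$-invariants is exact. So by (3) it suffices to prove that
$$H^k(S,\mathcal F)^G=0\quad\text{for every negative }\mathcal F\text{ and every }k.$$

First, $H^k(Y,\mathcal F|_Y)$ has only negative weights. To see this, compute it from a Čech cover by sets $D\times M_+$, with $D\subset Y_0$ affine open. These sets and their intersections are affine and $\beta$-stable. Their coordinate rings $\mathbb C[D]\otimes\operatorname{Sym}M_+^*$ have weights $\le0$, so every term of the Čech complex has only negative weights.

Now consider $\pi:G\times_LY\to G\times_PY=S$, a fibre bundle with affine fibre $P/L$. The sheaf $\mathcal F$ embeds in $\mathcal F'=\pi_*\pi^*\mathcal F$, and
$$H^k(S,\mathcal F')^G=H^k(G\times_LY,\pi^*\mathcal F)^G=H^k(Y,\mathcal F|_Y)^L=0.$$
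The middle equality holds because $G$ and $L$ are reductive: both sides are the $G\times L$-invariants in the cohomology of the pull-back to $G\times Y$. The last holds because $L$ contains $\beta$.

We have $\mathcal F'|_Y=\mathcal F|_Y\otimes\mathbb C[P/L]$, and $\mathbb C[P/L]=\operatorname{Sym}\mathfrak g_+^*$ has weights $\le0$. So $\mathcal F'$ and $\mathcal F'/\mathcal F$ are negative. The long exact sequence gives
$$H^k(S,\mathcal F)^G\cong H^{k-1}(S,\mathcal F'/\mathcal F)^G.$$
Induction on $k$, starting from $k=-1$, finishes the proof. $\square$

### 2.4. Proof of Proposition 1

Since $\mu$ is flat, the Koszul complex is a finite resolution of $\mathcal O_Z\otimes U$ by the bundles $\mathcal O_M\otimes\Lambda^l\mathfrak g\otimes U$.

Fix a destabilizing $d$. The weights of $\Lambda^l\mathfrak g\otimes U$ are at most $u$, and Lemma 2 says that
$$u<m-u=c.$$
So Lemma 4 applies to every term of the resolution, and $H^*_{S_d}(X_d,\mathcal O_Z\otimes U)^G=0$. Hence restriction from $X_d$ to $X_d\setminus S_d$ is an isomorphism on the invariant cohomology of $\mathcal O_Z\otimes U$.

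Remove the finitely many strata $S_d$ from $M$ in increasing order of $d$. What remains is $M^{ss}$, so
$$H^k(Z,\mathcal O\otimes U)^G\xrightarrow{\ \sim\ }H^k(Z^{ss},\mathcal O\otimes U)^G=H^k(\mathfrak M^\theta,\mathcal U).$$
The last equality holds because $q$ is affine and $G$ is reductive. As $Z$ is affine, the proposition follows. $\square$

## 3. Proof of the theorem

**(a)** Clearly $H_0(F)=A$. Let $e=\sum_{a\in Q_0}e_a$. A path can pass through $\bar a$ only by following $j_a$ and then $i_a$. So $eFe$ is the path algebra on the vertex set $Q_0$ with arrows $x_\gamma$, $y_\gamma$, $\tau_a$ and $i_aj_a$.

The difference $\mu_a-i_aj_a$ involves only $x$ and $y$, so we may replace the free generator $i_aj_a$ by $\mu_a$. This exhibits $eFe$ as the tensor algebra over $eR$ of the complex of bimodules
$$\langle x_\gamma,y_\gamma\rangle\ \oplus\ \big(\langle\tau_a\rangle\xrightarrow{\ \sim\ }\langle\mu_a\rangle\big).$$
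The second summand is contractible, hence so is every tensor product containing it. Thus $eFe$ has homology only in degree $0$.

With $i=\sum i_a$ and $j=\sum j_a$, we have
$$F=(1-e)R\ \oplus\ eFe\ \oplus\ j(eFe)\ \oplus\ (eFe)i\ \oplus\ j(eFe)i.$$
Each of the last four summands is isomorphic to $eFe$ as a complex. So $F\to A$ is a surjective quasi-isomorphism.

For cofibrancy, let $\rho:C\to C'$ be a surjective quasi-isomorphism of non-negatively graded dg algebras under $R$, and let $f:F\to C'$ be a morphism. Define a lift $\tilde f$ on the degree-zero arrows arbitrarily, in the appropriate spaces $e_bCe_a$. Choose $\sigma_a\in e_aC_1e_a$ lifting $f(\tau_a)$. Then $\partial\sigma_a-\tilde f(\mu_a)$ is a cycle in the acyclic complex $e_a(\ker\rho)e_a$. Write it as $\partial\kappa_a$ in that complex, and set $\tilde f(\tau_a)=\sigma_a-\kappa_a$. This completes the lift.

Finally, a representation of $F$ is a choice of one matrix for each arrow, compatible with $\partial$. So $F_{v,w}$ is the free graded-commutative algebra on the matrix entries, and $\partial$ sends the entries of $\tau_a$ to those of $\mu_a$. This is $K$. The identification is equivariant when $\tau_a$ scales by $\hbar_1\hbar_2$.

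**(b)** By (a),
$$H_k(A,v,w)=H_k(K)=\operatorname{Tor}_k^{\mathbb C[\mathfrak g^*]}(\mathbb C[M],\mathbb C).$$
These groups vanish for $k>0$ if $\mu$ is flat. Conversely, $\mu$ is homogeneous of degree $2$, so by the graded Nakayama lemma $\operatorname{Tor}_1=0$ makes $\mathbb C[M]$ free over $\mathbb C[\mathfrak g^*]$. Lastly, the Koszul complex of homogeneous polynomials of positive degree has no higher homology exactly when the codimension of their zero scheme equals their number [M, Theorems 16.5 and 17.4].

**(c), (d)** The weights of $V_\nu$ for the diagonal torus lie in the convex hull of the Weyl orbit of $\nu$. Each $\beta_d$ is conjugate to a diagonal subgroup with exponents in $\{0,\pm1\}$. So its weights on $V_\nu$ are at most $|\nu|$. By (1), its weights on $V_\lambda=V_\nu\otimes\det^{n\theta}$ are at most $|\nu|-n\le0$.

Proposition 1 therefore applies to $V_\lambda$. The restriction map is $T$-equivariant and $\mathbb C[Z]^G$-linear. Since $\mathfrak M^0$ is affine, we obtain
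$$p_*[\mathcal V_\lambda]=[H^0(\mathfrak M^\theta,\mathcal V_\lambda)]=[(\mathbb C[Z]\otimes V_\lambda)^G]=\chi_T^{\lambda^*}(A,v,w),\tag{4}$$
where the last equality is (b). This proves (d). For $\nu=0$ and $n=0$, the third term is $[\mathcal O_{\mathfrak M^0}]$, which proves (c). $\blacksquare$

## 4. Remarks

**The meaning of "large enough".** Definition 4.4.1 of [D] calls $\lambda=\nu+n\theta$ large enough when $n$ is so large that the two conclusions of Proposition 1 hold for $V_\lambda$. Equation (4) uses only those conclusions and (b). It therefore holds for every $\lambda$ that is large in that sense, and we have shown that $n\ge|\nu|$ always suffices.

**Polynomial representations.** Suppose $\theta_a\ge0$ for all $a\in Q_0$. By (1), every destabilizing $d$ has $d_\infty=1$, so $\beta_d$ has only the weights $0$ and $-1$ on each $V_a$. For flat $\mu$, equation (4) then holds for every polynomial representation $V_\lambda$, with no twist. Likewise, if all $\theta_a\le0$, it holds for their duals. This proves the ranges stated without proof in [D, §§5.1–5.2] for Grassmannians and instanton moduli spaces.

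**Reducedness and connectedness.** Let $\mu$ be flat and $\theta$ generic, so that $\mathfrak M^\theta$ is smooth. Proposition 1 gives $\mathbb C[Z]^G=\Gamma(\mathfrak M^\theta,\mathcal O)$. The left side is non-negatively graded with degree-zero part $\mathbb C$, so it has no nontrivial idempotents. Hence $\mathfrak M^\theta$ is nonempty and connected, and $\mathbb C[Z]^G$ is a normal domain. These known facts, which enter the earlier proofs, are here consequences.
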